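\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\boldu}{\mathbf{u}}
\newcommand{\boldx}{\mathbf{x}}
\newcommand{\boldy}{\mathbf{y}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\title{Stability from the three-term Pl\"ucker relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Purbhoo proved that a point of the Grassmannian is totally nonnegative
exactly when the generating polynomial of its Pl\"ucker coordinates is
stable. We give a short proof by induction. It uses linear algebra, one
three-term Pl\"ucker relation, and the fact that a half plane is closed
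under addition. No structure theory of totally nonnegative matrices and
no theorem about stable polynomials is assumed. We then deduce Purbhoo's
characterization of totally nonnegative matrices as stability preservers.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

Write $\calH$ for the set of complex numbers with positive imaginary part,
and $\boldx = (x_1, \dots, x_n)$. A polynomial in $\CC[\boldx]$ is
\emph{stable} if it has no zero in $\calH^n$, or is identically zero.
Such polynomials play the role of real-rooted polynomials in several
variables; Wagner's survey \cite{Wagner} describes their theory. The ones
that concern us are \emph{multiaffine}, that is, linear combinations of the
monomials $\boldx^I := \prod_{i \in I} x_i$, where
$I \subset [n] := \{1, \dots, n\}$.

For a complex matrix $M \in \Mat(n \times k)$ and a $k$-subset
$I \subset [n]$, let $\Delta(I)$ be the determinant of the rows of $M$
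indexed by $I$, taken in increasing order. Put
\[
  f_M(\boldx) := \sum_{|I| = k} \Delta(I)\, \boldx^I \,.
\]
When $M$ has rank $k$, its column space $V$ is a point of the
\emph{Grassmannian} $\Gr(k,n)$, the numbers $\Delta(I)$ are the
\emph{Pl\"ucker coordinates} of $V$, and we say that $f_M$
\emph{represents} $V$. The polynomials representing $V$ are precisely the
nonzero scalar multiples of $f_M$. We call $V$ \emph{totally nonnegative}
if one of them has nonnegative real coefficients. The study of these points
goes back to Lusztig \cite{Lusztig} and Postnikov \cite{Postnikov}, and is
surveyed by Lam \cite{Lam}. Purbhoo discovered that stability
characterizes them.

\begin{theorem}[Purbhoo {\cite[Theorem 1.1]{Purbhoo}}]
\label{thm:grassmannian}
A polynomial representing $V \in \Gr(k,n)$ is stable if and only if $V$ is
totally nonnegative.
\end{theorem}

That stability forces total nonnegativity is a case of the phase theorem of
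Choe, Oxley, Sokal and Wagner \cite[Theorem 6.1]{COSW}. The substance of
Theorem~\ref{thm:grassmannian} is the converse, which Purbhoo derives from
a companion result. A square matrix is \emph{totally nonnegative} if its
minors of every size are nonnegative. For $A \in \Mat(n \times n)$, define
a linear operator on multiaffine polynomials by
\[
  A_\# \boldx^J := \sum_{|I| = |J|} \det(A[I,J])\, \boldx^I \,,
\]
where $A[I,J]$ is the submatrix with rows $I$ and columns $J$, and the
empty determinant is $1$. This is the action of $A$ on the exterior algebra
of $\CC^n$, written in the standard basis.

\begin{theorem}[Purbhoo {\cite[Theorem 1.2]{Purbhoo}}]
\label{thm:matrix}
A complex $n \times n$ matrix $A$ is totally nonnegative if and only if
$A_\#$ sends every stable multiaffine polynomial to a stable polynomial.
\end{theorem}

The proofs in \cite{Purbhoo} draw on two theories. From stable polynomials
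they take Br\"and\'en's criterion \cite{Branden}, the Borcea--Br\"and\'en
classification of stability preservers \cite{BB}, the phase theorem, and
the closure of stability under limits. From total positivity they take the
Loewner--Whitney factorization \cite{Loewner, Whitney}, Whitney's density
theorem, and the agreement of the definition above with Lusztig's.

We prove Theorem~\ref{thm:grassmannian} directly, assuming none of these.
The idea is to locate the first row $v_{b+1}$ of $M$ that depends on the
earlier rows, and to split the row before it as
\[
  v_b = (v_b - t v_{b+1}) + t v_{b+1} \,, \qquad t > 0 \,.
\]
For the right choice of $t$, keeping only the first summand gives a
polynomial with nonnegative coefficients and fewer terms. Keeping only the
second gives a polynomial in fewer variables, up to a substitution. Both
are stable by induction, and the stability of $f_M$ follows by adding two
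numbers in a half plane. The row operation comes from Whitney's reduction
\cite{Whitney} and its Grassmannian version, bridge removal \cite{Lam}.
The addition comes from the standard proof of the Lieb--Sokal lemma
\cite{LS}, as in \cite[Lemma 3.2]{Wagner}. Our contribution is to show
that a few lines of each are enough.

Section~\ref{sec:stable} contains two elementary lemmas on stability. In
Section~\ref{sec:nonnegativity} we prove one lemma on minors, followed by
Theorems~\ref{thm:grassmannian} and~\ref{thm:matrix}.
Section~\ref{sec:misc} relates the argument to earlier work.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Stable polynomials}
\label{sec:stable}

Both lemmas in this section are known, and we include their proofs. The
first (compare \cite[Section 2.4]{Wagner}) supplies all the analysis needed
for the main direction of Theorem~\ref{thm:grassmannian}.

\begin{lemma}
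\label{lem:sum}
Let $h, p, q \in \CC[\boldx]$, with $h$ stable and nonzero, and let $y$ be
another variable. If $h + yp$ and $h + yq$ are stable, then so is
$h + y(p+q)$.
\end{lemma}

\begin{proof}
Since $y \mapsto -1/y$ maps $\calH$ onto itself, $1 + yw$ has no zero
$y \in \calH$ if and only if $\mathrm{Im}(w) \leq 0$. Fix
$\boldu \in \calH^n$, so that $h(\boldu) \neq 0$. By hypothesis,
$p(\boldu)/h(\boldu)$ and $q(\boldu)/h(\boldu)$ satisfy this condition on
$w$. Hence so does their sum.
\end{proof}

\begin{example}
Suppose $f = \sum_{i<j} a_{ij} x_i x_j$ represents a point of $\Gr(2,4)$,
with all $a_{ij} > 0$. The terms not involving $x_2$ form the polynomial
\[
  h(x_1,x_3,x_4) = x_1x_3x_4
  \Big( \frac{a_{34}}{x_1} + \frac{a_{14}}{x_3} + \frac{a_{13}}{x_4} \Big)\,,
\]
which is stable because each fraction has negative imaginary part on
$\calH^3$. Put $s = a_{23}/a_{13}$ and $t = a_{12}/a_{13}$, and let
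$p = s\, \partial h/\partial x_1$ and $q = t\, \partial h/\partial x_3$.
Then
\[
  h + x_2 p = h(x_1 + s x_2, x_3, x_4)
  \quad\text{and}\quad
  h + x_2 q = h(x_1, x_3 + t x_2, x_4)
\]
are stable. The relation $a_{13}a_{24} = a_{12}a_{34} + a_{14}a_{23}$ gives
$f = h + x_2(p+q)$, so $f$ is stable by Lemma~\ref{lem:sum}.
\end{example}

The second lemma is the multiaffine case of the phase theorem
\cite[Theorem 6.1]{COSW}.

\begin{lemma}
\label{lem:phase}
If $f$ is stable, homogeneous and multiaffine, then some nonzero scalar
multiple of $f$ has nonnegative coefficients.
\end{lemma}

\begin{proof}
Assume $f \neq 0$. Give positive values to all the variables except one,
which we call $z$. If $z \notin (-\infty, 0]$, a common rotation moves all
the coordinates into $\calH$, so $f$ does not vanish, by homogeneity. As a
function of $z$, therefore, $f$ has the form $\gamma$ or $\gamma(z + r)$,
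with $\gamma \neq 0$ and $r \geq 0$, and its argument is constant for
$z > 0$. Changing one coordinate at a time, we see that $f$ has constant
argument on $\RR_{>0}^n$. Rescale $f$ to be positive there. Each
coefficient of $f$ is its value at a vector of zeros and ones, and so is
nonnegative by continuity.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Total nonnegativity}
\label{sec:nonnegativity}

Call $M \in \Mat(n \times k)$ \emph{admissible} if every $\Delta(I)$ is a
nonnegative real number. We denote the rows of $M$ by $v_1, \dots, v_n$,
and abbreviate $S \cup \{a\}$ to $Sa$. The three-term Pl\"ucker relation
states that
\begin{equation}
\label{eqn:plucker}
  \Delta(Rac)\,\Delta(Rbd)
  = \Delta(Rab)\,\Delta(Rcd) + \Delta(Rad)\,\Delta(Rbc)
\end{equation}
whenever $|R| = k-2$ and $a<b<c<d$ lie outside $R$. We use it once, in the
following lemma.

\begin{lemma}
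\label{lem:exchange}
Let $M$ be admissible. Suppose $v_1, \dots, v_b$ are linearly independent
and $v_c$ lies in their span, where $b \geq 1$ and $c = b+1$. If $S$ is a
$(k-1)$-subset of $[n] \setminus \{b,c\}$ and $\Delta(Sc) > 0$, then
$\Delta(Sb) > 0$.
\end{lemma}

\begin{proof}
Suppose $\Delta(Sb) = 0$. Then the rows indexed by $S$ are a basis of a
hyperplane $L \subset \CC^k$, with $v_b \in L$ and $v_c \notin L$.
Since $v_c$ is in the span of $v_1, \dots, v_b$, there is an index $a < b$
with $v_a \notin L$; in particular $a \notin S$. Since $v_b$ is not in the
span of $v_1, \dots, v_{b-1}$, its expansion in our basis of $L$ involves
some $v_d$ with $d \in S$ and $d > c$.

Put $R = S \setminus \{d\}$. The rows indexed by $Rb$ are another basis of
$L$, so $\Delta(Rab) > 0$. Also $\Delta(Rcd) = \Delta(Sc) > 0$. Thus the
right side of \eqref{eqn:plucker} is positive. But the left side has the
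factor $\Delta(Rbd) = \Delta(Sb) = 0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:grassmannian}]
Lemma~\ref{lem:phase} gives the ``only if'' direction. For the converse, we
show that $f = f_M$ is stable for every admissible $M$, by induction on the
number of rows of $M$ plus the number of terms of $f$. A polynomial with at
most one term is stable, so assume $f$ has at least two. Then $M$ has rank
$k$, and $n > k \geq 1$.

A zero row can be deleted without changing $f$. If some $x_j$ divides $f$,
then $k \geq 2$, and column operations of determinant $1$ make
$v_j = (1, 0, \dots, 0)$. Negate the rows above row $j$, and delete row $j$
and the first column. Expansion along row $j$ shows that the resulting
matrix has polynomial $f/x_j$. In either case we are done by induction, so
assume that no row is zero and no variable divides $f$.

Let $v_c$ be the first row lying in the span of the preceding rows, and let
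$b = c-1 \geq 1$. Deleting row $b$ from $M$ gives the polynomial
$h := f|_{x_b = 0}$, which is nonzero, and is stable by induction. As
$h \neq 0$, the rows other than $v_b$ span $\CC^k$, so the nonzero vector
$v_c$ extends to a basis chosen from among them. Hence, with $S$ ranging
over the $(k-1)$-subsets of $[n] \setminus \{b,c\}$, we may define
\[
  t := \min \Big\{ \frac{\Delta(Sb)}{\Delta(Sc)}
       \;\Big|\; \Delta(Sc) > 0 \Big\} \,.
\]
By Lemma~\ref{lem:exchange}, $t > 0$.

Form $M'$ by replacing $v_b$ with $v_b - t v_c$. Because $b$ and $c$ are
adjacent, this replaces each $\Delta(Sb)$ with
$\Delta(Sb) - t\Delta(Sc)$; the other maximal minors do not change. By the
choice of $t$, the matrix $M'$ is admissible and $f_{M'}$ has fewer terms
than $f$. Write
\[
  f_{M'} = h + x_b\, p \,, \qquad
  q := t \sum_S \Delta(Sc)\, \boldx^S
     = t\, \frac{\partial h}{\partial x_c} \,,
\]
so that $f = h + x_b(p+q)$, and $h, p, q$ do not involve $x_b$. Now
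$h + x_b\, p$ is stable by induction. The polynomial $h + x_b\, q$ is
obtained from $h$ by substituting $x_c + t x_b$ for $x_c$, so it is stable
too. By Lemma~\ref{lem:sum}, $f$ is stable.
\end{proof}

For Theorem~\ref{thm:matrix} we use two further standard facts: a stable
polynomial remains stable when we differentiate it with respect to a
variable, or set a variable to $0$. These follow from the theorems of
Gauss--Lucas and Hurwitz; see \cite[Lemma 2.4(d),(f)]{Wagner}.

\begin{proof}[Proof of Theorem~\ref{thm:matrix}]
Suppose $A$ is totally nonnegative. Form a $2n \times n$ matrix $N$ by
placing below $A$ the rows $(-1)^{n-j} e_j$, in the order
$j = n, \dots, 1$, where $e_j$ is the $j$th unit vector. Attach the
variables $x_1, \dots, x_n, y_n, \dots, y_1$ to the rows of $N$. If we
expand a maximal minor along its added rows, from the bottom up, the entry
$(-1)^{n-j}$ always has cofactor sign $(-1)^{n+j}$. Therefore
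\[
  f_N(\boldx, \boldy)
  = \sum_{|I| = |J|} \det(A[I,J])\, \boldx^I \boldy^{[n] \setminus J}
  = \sum_{J} (A_\# \boldx^J)\, \boldy^{[n] \setminus J} \,,
\]
and this is stable by Theorem~\ref{thm:grassmannian}. For $f$ stable and
multiaffine, $A_\# f$ is the coefficient of $y_1 \cdots y_n$ in the stable
polynomial $f_N(\boldx, \boldy) f(\boldy)$. We extract it by
differentiating once in each $y_j$ and setting $\boldy = 0$, so it is
stable.

Conversely, suppose $A_\#$ preserves stability. We show by induction on
$|J|$ that $p := A_\# \boldx^J$ has nonnegative coefficients. We may assume
$J \neq \emptyset$ and $p \neq 0$. Choose $j \in J$ and put
$q := A_\# \boldx^{J \setminus \{j\}}$. The columns of $A$ indexed by $J$
are independent, so $q \neq 0$, and $\beta := q(1, \dots, 1) > 0$ by
induction. Since $p$ is stable, Lemma~\ref{lem:phase} shows that
$\alpha := p(1, \dots, 1)$ is nonzero and that $p/\alpha$ has nonnegative
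coefficients. For $r \in \calH$, the nonzero polynomial
\[
  p + rq = A_\# \big( (x_j + r)\, \boldx^{J \setminus \{j\}} \big)
\]
is stable. Evaluating it at $(z, \dots, z)$ gives
$\alpha z + \beta r \neq 0$ for all $z, r \in \calH$.
Lemma~\ref{lem:phase}, applied to this linear form, gives $\alpha > 0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Loose ends}
\label{sec:misc}

In the language of planar networks, the two preliminary reductions in the
proof of Theorem~\ref{thm:grassmannian} remove lollipops, and the passage
from $M$ to $M'$ removes a bridge. Lemma~\ref{lem:exchange} is a weak form
of the known bridge removal result; see \cite{Lam}, and
\cite[Proposition 3.3 and Section 14]{ALS}, which also gives a tropical
version. The full result identifies the parameter $t$ as a specific ratio
of minors, and determines the positroid cell of $M'$. We need neither piece
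of information. Defining $t$ as a minimum makes $M'$ admissible
automatically, and leaves only the inequality $t > 0$ to prove. Vanishing
minors drive the induction, which is why no approximation by totally
positive points is required.

Networks offer another route to Theorem~\ref{thm:grassmannian}. The
Pl\"ucker coordinates of a totally nonnegative point count weighted
matchings of a planar bipartite graph \cite{Postnikov, Lam}, and one can
apply the Heilmann--Lieb theorem \cite{HL} to that graph. This route needs
the theorem that every such point comes from a network, whose proof in
\cite{Lam} already contains bridge removal, together with the dimer model
and the Heilmann--Lieb theorem itself. In our argument the graph is never
constructed.

Finally, Purbhoo observed in \cite[Section 4]{Purbhoo} that
Theorem~\ref{thm:grassmannian} implies Theorem~\ref{thm:matrix}, using a
$2n \times n$ matrix like $N$ and the Borcea--Br\"and\'en classification.
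We have followed this observation, and $f_N$ is the symbol of $A_\#$ in the
sense of \cite{BB}. The coefficient extraction and the induction on $|J|$
take the place of the two directions of the classification.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
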